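\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}

\renewcommand{\baselinestretch}{1.2}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Not}[Lemma]{Notation}
\newtheorem{Ex}[Lemma]{Example}
\newtheorem{Rem}[Lemma]{Remark}
\newenvironment{Proof}{\noindent{\sc Proof.}\ }{~\rule{1ex}{1ex}\vspace{0.5truecm}}
\newenvironment{Proofmain}{\noindent{\bf Proof of Theorem \ref{main}.}\ }{~\rule{1ex}{1ex}\vspace{0.5truecm}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\Spec}{\mathrm{Spec}\,}

\title{Big projective modules over polynomial rings\\ in infinitely many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

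\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a field and let $X$ be a set of indeterminates. We show
that $k[X]$ has a non-free projective module of rank $\lambda$ if and
only if $\aleph_0\le\lambda\le|X|$. Thus Serre's problem, posed for
arbitrary projective modules, has a negative answer over
$k[x_1,x_2,\dots]$ for every field $k$. This ring has continuum many
countably generated projective modules with no nonzero finitely
generated direct summand. The modules are obtained by patching free
modules along an infinite chain of pullbacks. The same construction
lifts any infinite direct sum of nonzero finitely generated stably
free modules along any onto homomorphism of commutative rings.
\end{abstract}

The theorem of Quillen and Suslin \cite{quillen,suslin}, which settled
Serre's problem, says that finitely generated projective modules over
$k[x_1,\dots,x_d]$ are free when $k$ is a field. Either of its two
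finiteness hypotheses can be removed. A finitely generated projective
module is given by a finite idempotent matrix, so one may allow
infinitely many variables. One may instead allow infinitely many
generators, by the theorem of Bass that big projective modules are
free \cite{bass}. The problem we address is whether both hypotheses
can be removed at once:
\begin{center}
\emph{Is every projective module over $k[x_1,x_2,\dots]$ free?}
\end{center}
To our knowledge this has not been decided for any field.

The existing theory of big projective modules does not reach this
ring. The freeness theorems of Bass and of Hinohara \cite{hinohara},
and the more recent classifications in \cite{fair,AHP}, rest on
finiteness conditions that it does not satisfy. On the other side, the
familiar non-free examples over commutative rings come either from a
nontrivial pure ideal, like Kaplansky's ideal of continuous functions
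vanishing near a point (see \cite{bass}), or from non-free finitely
generated projective modules, like the sum of invertible modules in
\cite{stacks}. A polynomial ring over a field has neither. We refer to
\cite{lam} for Serre's problem, and to \cite{MPR} for the rings whose
projective modules are direct sums of finitely generated ones.

In this paper we answer the question in the negative over every field,
and we determine the ranks in which freeness fails: $k[X]$ has a
non-free projective module of rank $\lambda$ exactly when
$\aleph_0\le\lambda\le|X|$ (Theorem~\ref{main}). The construction has
two independent parts.

The first part consists in finding infinitely many stably free modules
$T_1,T_2,\dots$ over a quotient $A$ of the polynomial ring such that
$\bigoplus T_n$ has no unimodular element. Over $\R$ the tangent
bundles of the factors of a product of $2$-spheres will do. Using Euler
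classes on products of spheres to prevent an infinite sum of bundles
from being trivial is an idea of Dixmier and Douady \cite{DD}, later
developed by R\o rdam \cite{rordam}, among others. Over an arbitrary
field we use the Euler class of Barge and Morel \cite{BM}, with
coefficients in Witt groups.

The second part consists in lifting $\bigoplus T_n$ to the polynomial
ring, although none of the $T_n$ lifts. Here there is a resemblance to a construction of
Herbera and P\v r\'\i hoda \cite{HP}. They patched rings over which all
projective modules are free, by means of Milnor's theorem
\cite{milnor}, using one pullback for each linear condition to be
imposed. Among the resulting noetherian semilocal rings are some whose
finitely generated projective modules are free, but which have
countably generated projective modules with no nonzero finitely
generated summand. In our problem the ring is prescribed, so we take
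the pullbacks among free modules rather than among rings, and we take
infinitely many of them. Each finite stage is again free, and the limit
is the required lifting. This proves a general result,
Theorem~\ref{lifting}. It may be compared with the lifting of
projective modules modulo idempotent ideals \cite{whitehead,fair} on
which \cite{HP} relies; in our theorem the ideal is arbitrary.

In \S\ref{prelim} we collect the known results and state the main
theorem. The modules $T_n$ are studied in \S\ref{quadrics}, and the
patching is carried out in \S\ref{chains}. In \S\ref{large} we show
that modules of large rank are free and complete the proof. In
\S\ref{final} we write down an example by generators and relations and
give some applications. A reader who only wants a counterexample over
$\R$ or $\Z$ needs just Lemmas~\ref{spheres} and~\ref{patch} and
Example~\ref{explicit}.

\bigskip

Rings are commutative with $1$, except in Remark~\ref{limits}. We
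write $\N=\{1,2,\dots\}$ and $P^*=\Hom_R(P,R)$. Elements of $R^m$ are
columns, $e_1,\dots,e_m$ is the standard basis, and $\adj(a)$ is the
adjugate of a square matrix $a$.

\section{Projective modules over polynomial rings}\label{prelim}

\begin{Def}
An element $q$ of an $R$-module $P$ is \emph{unimodular} if $f(q)=1$
for some $f\in P^*$. A finitely generated module $T$ is \emph{stably
free of rank $r$} if $T\oplus R^\ell\cong R^{\ell+r}$ for some $\ell$.
If $R$ is a domain with field of fractions $K$, the \emph{rank} of an
$R$-module $P$ is $\dim_K(P\otimes_RK)$.
\end{Def}

A module has a unimodular element if and only if it has a direct
summand isomorphic to $R$. Unimodular elements stay unimodular after
extension of scalars. A unimodular element of a direct sum is a
unimodular element of a finite partial sum. A nonzero stably free
module has rank at least $1$.

\begin{Lemma}\label{domain}
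Let $P$ be a projective module of rank $\lambda$ over a domain $R$.
\begin{itemize}
\item[(i)] If $\lambda$ is finite then $P$ is finitely generated. If
$\lambda$ is infinite then $P$ is generated by $\lambda$ elements.
\item[(ii)] If $P\ne0$ then there are $q_1,\dots,q_m\in P$ and
$f_1,\dots,f_m\in P^*$ such that the matrix $M=(f_i(q_j))$ satisfies
$\det(1-M)=0$.
\end{itemize}
\end{Lemma}

\begin{Proof}
$(i)$ Let $P$ be a direct summand of a free module $F$. Choose
$\lambda$ elements of $P$ that span $P\otimes_RK$, and let $F_0$ be
generated by the basis elements of $F$ that occur in them. As $F/F_0$
is torsion-free, $P\subseteq F_0$. Hence $P$ is a direct summand of
$F_0$.

$(ii)$ Take $0\ne q\in P$ and use a dual basis to write
$q=\sum_{j=1}^mf_j(q)q_j$. The nonzero column $(f_i(q))_i$ is fixed by
$M$.
\end{Proof}

We shall use the following classical theorems.

\begin{Th}\label{known}
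Let $k$ be a field and let $X$ be a set of indeterminates.
\begin{itemize}
\item[(i)] {\rm\cite{kaplansky}} Over any ring, a projective module is
a direct sum of countably generated modules.
\item[(ii)] {\rm\cite{quillen,suslin}} Finitely generated projective
$k[X]$-modules are free.
\item[(iii)] {\rm\cite{bass}} Over a noetherian domain, a projective
module that is not finitely generated is free.
\end{itemize}
\end{Th}

Our main result describes what happens in the remaining cases.

\begin{Th}\label{main}
Let $k$ be a field, let $X$ be a set of indeterminates and let
$\lambda$ be a cardinal. The following statements are equivalent:
\begin{itemize}
\item[(1)] $\aleph_0\le\lambda\le|X|$.
\item[(2)] There is a nonzero projective $k[X]$-module of rank
$\lambda$ with no nonzero finitely generated direct summand.
\item[(3)] There is a projective $k[X]$-module of rank $\lambda$ that
is not free.
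\end{itemize}
In particular, all projective $k[X]$-modules are free if and only if
$X$ is finite.
\end{Th}

\section{Stably free modules over products of quadrics}\label{quadrics}

\begin{Not}\label{quadric}
Let $k$ be a field and let $\Lambda$ be a set. Set
\[A_\Lambda=k[s_{\alpha j},t_{\alpha j}\mid\alpha\in\Lambda,\ j=1,2,3]
\Big/\Big(\sum_{j=1}^3s_{\alpha j}t_{\alpha j}-1\ \Big|\
\alpha\in\Lambda\Big).\]
Let $s_\alpha$ be the row $(s_{\alpha j})_j$ and let $t_\alpha$ be the
column $(t_{\alpha j})_j$. Since $s_\alpha t_\alpha=1$, the module
$T_\alpha=A_\Lambda^3/A_\Lambda t_\alpha$ is stably free of rank $2$.
\end{Not}

These are the universal stably free modules of \cite{raynaud}. Our aim
is to show that $\bigoplus T_\alpha$ has no unimodular element. For
$k\subseteq\R$ it suffices to specialize $s_\alpha$ and $t_\alpha$ to
the position vector of a sphere and to apply the next lemma.

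\begin{Lemma}\label{spheres}
Let $C$ be the ring of continuous real functions on $(S^2)^\N$, and
let $\xi_n\in C^3$ be the projection onto the $n$-th factor
$S^2\subseteq\R^3$. Then $\bigoplus_{n\in\N}C^3/C\xi_n$ has no
unimodular element.
\end{Lemma}

\begin{Proof}
A unimodular element would lie in the sum of the first $n$ terms, for
some $n$. Fixing the remaining coordinates, we would get a nowhere
vanishing vector field on $(S^2)^n$. But this manifold has Euler
characteristic $2^n\ne0$.
\end{Proof}

For the general case we recall some properties of the Rost--Schmid
complex of Witt groups. Let $k$ be algebraically closed. For a field
$F$, let $W(F)$ be the Witt ring of nondegenerate symmetric bilinear
forms; a form of odd dimension is nonzero in it. For a
one-dimensional $F$-space $L$, put
$W(F,L)=W(F)\otimes_{\Z[F^\times]}\Z[L\setminus\{0\}]$. To a smooth
$k$-variety $Y$ one attaches a cochain complex $(C^*(Y),\partial)$
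with
\[C^j(Y)=\bigoplus_{y\in Y,\ \mathrm{codim}\,y=j}
W\big(k(y),\det(\mathfrak m_y/\mathfrak m_y^2)\big).\]
It is usual to twist by the dual line, which makes no difference
because $\langle u\rangle=\langle u^{-1}\rangle$.

Let $\Sigma\subseteq Y$ be a smooth irreducible closed subvariety of
codimension $j$. By a \emph{volume form} along $\Sigma$ we mean a
nowhere vanishing section of the determinant of its conormal bundle.
For a nonzero rational section $\omega$ of this determinant, let
$[\Sigma,\omega]\in C^j(Y)$ be the element
$\langle1\rangle\otimes\omega$ placed at the generic point of
$\Sigma$. It does not change if $\omega$ is multiplied by a square.

The following facts hold in every characteristic. They can be found in
\cite[Chapter~5]{morel}, applied to the sheaf
$\mathbf K^{MW}_{-1}=\mathbf W$; see also \cite{feld}, and \cite{fasel}
in characteristic different from $2$.
\begin{itemize}
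\item[(W1)] If $\omega$ is a volume form along $\Sigma$ then
$\partial[\Sigma,\omega]=0$. If moreover $f$ is a regular function on
$\Sigma$ whose scheme of zeros is a smooth irreducible divisor
$\Sigma_0$, then
$\partial[\Sigma,f\omega]=\pm[\Sigma_0,df\wedge\omega]$.
\item[(W2)] A smooth morphism $\pi\colon Y'\to Y$ induces a map of
complexes $\pi^*$, and
$\pi^*[\Sigma,\omega]=[\pi^{-1}\Sigma,\pi^*\omega]$ if $\pi^{-1}\Sigma$
is irreducible. For an open immersion, $\pi^*$ is the projection onto
the summands indexed by points of $Y'$.
\item[(W3)] Let $p,q,r$ be coordinates on $\Aff^3$. The cochains of
$Y\times\Aff^3$ supported on $Y\times\{0\}$ form a subcomplex. Up to
signs it is identified with $C^{*-3}(Y)$, in such a way that
$[\Sigma\times\{0\},\omega\wedge dp\wedge dq\wedge dr]$ corresponds to
$[\Sigma,\omega]$.
\item[(W4)] If $\pi\colon Y'\to Y$ is a Zariski locally trivial bundle
with fibre $\Aff^m$, then $\pi^*$ is an isomorphism on cohomology.
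\end{itemize}
Property (W1) is the definition of $\partial$ by second residues.
Property (W4) is homotopy invariance, extended from trivial bundles by
the Mayer--Vietoris sequence.

The cocycle in the next proof represents the Euler class of
\cite{BM,fasel}. Its computation for one factor is well known, and its
survival in products reflects the fact, due to Morel, that the motivic
Hopf map is not nilpotent. We give a direct argument from (W1)--(W4).

\begin{Prop}\label{nounimodular}
For every field $k$ and every set $\Lambda$, the $A_\Lambda$-module
$\bigoplus_{\alpha\in\Lambda}T_\alpha$ has no unimodular element.
\end{Prop}

\begin{Proof}
A unimodular element would lie in a finite partial sum. We may
specialize the other $s_\alpha$ and $t_\alpha$ to $e_1^t$ and $e_1$,
and we may enlarge $k$. So we assume that $\Lambda=\{1,\dots,n\}$ and
that $k$ is algebraically closed.

Let $U=\Aff^3\setminus\{0\}$. On $U^n$, with coordinate vectors
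$t_1,\dots,t_n$, consider the vector bundles
$\mathcal T_i=\mathcal O^3/\mathcal Ot_i$ and
$\mathcal T=\bigoplus\mathcal T_i$. The alternating form
$(\bar v,\bar v')\mapsto\det(t_i,v,v')$ trivializes
$\det\mathcal T_i$, and the product of these forms trivializes
$\det\mathcal T$.

Set $Y=U^n\times(\Aff^3)^n$, with coordinate vectors $t_i$ and $v_i$.
The map $\tau=(\bar v_1,\dots,\bar v_n)$ from $Y$ to the total space
of $\mathcal T$ is an onto morphism of vector bundles. Its kernel
$\Sigma$ is a smooth irreducible closed subvariety of codimension $2n$,
whose conormal bundle is the pullback of $\mathcal T^*$. The
trivialization of $\det\mathcal T$ thus gives a volume form $\omega$
along $\Sigma$. By (W1), $\theta=[\Sigma,\omega]$ is a cocycle.

\medskip
\noindent\textbf{Step 1.} \emph{The cocycle $\theta$ is not a
coboundary.}

Let $B\subseteq(\Aff^3)^n$ be the open set on which
$u=v_{13}v_{23}\cdots v_{n3}$ is invertible. Over $B$ we can write
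\[t_i=p_ie_1+q_ie_2+r_iv_i,\qquad(p_i,q_i,r_i)\in U.\]
In these coordinates $\Sigma$ is given by $p_i=q_i=0$ for all $i$.
Near $\Sigma$ the function $r_i$ is invertible, and
$\bar e_1,\bar e_2$ is a basis of $\mathcal T_i$. We have
\[\det(t_i,e_1,e_2)=r_iv_{i3}\qquad\mbox{and}\qquad
\bar v_i=-r_i^{-1}(p_i\bar e_1+q_i\bar e_2).\]
Hence $\omega=\bigwedge_iv_{i3}r_i^{-1}\,dp_i\wedge dq_i$.

For $0\le j\le n$ let $Y_j=B\times U^j$, let $\Sigma_j\subseteq Y_j$
be defined by $p_i=q_i=0$ for $i\le j$, and put
\[\theta_j=[\Sigma_j,\ u\,r_1\cdots r_j\,dp_1\wedge dq_1\wedge\dots
\wedge dp_j\wedge dq_j]\in C^{2j}(Y_j).\]
As squares are irrelevant, $\theta_n$ is the restriction of $\theta$
to the open subset $Y_n$ of $Y$. By (W2) it suffices to prove, by
induction on $j$, that $\theta_j$ is not a coboundary. This is clear
for $\theta_0=\langle u\rangle\ne0$, because $C^{-1}(B)=0$.

Suppose that $j\ge1$ and $\theta_j=\partial\beta$. The complement of
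$Y_j$ in $Y_{j-1}\times\Aff^3$ is $Y_{j-1}\times\{0\}$. Regard
$\theta_j$ and $\beta$ as cochains of $Y_{j-1}\times\Aff^3$. Then
$\zeta=\theta_j-\partial\beta$ is supported on $Y_{j-1}\times\{0\}$,
and $\partial\zeta=\partial\theta_j$. The closure of $\Sigma_j$ is the
product of $\Sigma_{j-1}$ with the $r_j$-axis. By (W1) with $f=r_j$,
the cochain $\partial\theta_j$ corresponds under (W3) to
$\pm\theta_{j-1}$. So $\theta_{j-1}$ is a coboundary, contrary to the
inductive hypothesis.

\medskip
\noindent\textbf{Step 2.} \emph{The module $T=\bigoplus T_i$ has no
unimodular element.}

Let $Q=\Spec A_\Lambda$. The projection $Q\to U^n$ is a Zariski
locally trivial bundle with fibre $\Aff^{2n}$, since the equation
$s_it_i=1$ can be solved for $s_{ij}$ wherever $t_{ij}\ne0$. The
pullback of $\mathcal T$ to $Q$ is the bundle associated with $T$. Let
$\pi\colon Q\times(\Aff^3)^n\to Y$ be the induced map. By Step~1 and
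(W4), $\pi^*\theta$ is not a coboundary.

Suppose that $T=T'\oplus A_\Lambda$. Accordingly, the pullback of
$\tau$ has components $\tau'$ and $f$, where $\tau'$ is an onto
morphism of vector bundles with values in $T'$ and $f$ is a regular
function. The kernel $\Sigma'$ of $\tau'$ is smooth and irreducible of
codimension $2n-1$, and the scheme of zeros of $f$ on $\Sigma'$ is
$\pi^{-1}\Sigma$. The isomorphism $\det T'\cong\det T$ provides a
volume form $\omega'$ along $\Sigma'$ with
$df\wedge\omega'=\pi^*\omega$ along $\pi^{-1}\Sigma$. By (W1),
$\partial[\Sigma',f\omega']=\pm\pi^*\theta$, a contradiction.
\end{Proof}

\section{Chains of pullbacks}\label{chains}

\begin{Def}\label{chain}
A \emph{chain} over $R$ is a diagram
\[E_1\xleftarrow{\ b_1\ }F_1\xrightarrow{\ c_2\ }E_2
\xleftarrow{\ b_2\ }F_2\xrightarrow{\ c_3\ }E_3
\xleftarrow{\ b_3\ }\cdots\]
of finitely generated free $R$-modules. Its \emph{patched module} $P$
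is the cokernel of the map
$\Phi\colon\bigoplus F_n\to\bigoplus E_n$ that restricts to
$b_n-c_{n+1}$ on $F_n$.
\end{Def}

The dual of $P$ is the iterated pullback
$E_1^*\times_{F_1^*}E_2^*\times_{F_2^*}E_3^*\times\cdots$. In Milnor's
patching theorem one of the two maps defining the pullback is required
to be onto. In the next lemma the maps $b_n^*$ and $c_{n+1}^*$ only
have to be onto jointly, and a second condition keeps consecutive
pullbacks from interfering with each other. The proof is a variant of
the telescope arguments in \cite{whitehead}.

\begin{Lemma}\label{patch}
In the situation of Definition~\ref{chain}, assume that there are maps
$\varphi_n\colon E_n\to F_n$ and $\psi_n\colon E_{n+1}\to F_n$ such
that, for all $n\in\N$,
\[\varphi_nb_n+\psi_nc_{n+1}=1\qquad\mbox{and}\qquad
\varphi_{n+1}c_{n+1}=0.\]
Then $\Phi$ is a split monomorphism. Hence $P$ is a countably
generated projective module.
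\end{Lemma}

\begin{Proof}
Set $\psi_0=0$, and let $\Psi\colon\bigoplus E_n\to\bigoplus F_n$
restrict to $\varphi_n-\psi_{n-1}$ on $E_n$. On $F_n$ we have
\[\Psi\Phi=(\varphi_n-\psi_{n-1})b_n-(\varphi_{n+1}-\psi_n)c_{n+1}
=1-\psi_{n-1}b_n.\]
So $\Psi\Phi=1-N$, where $N(F_1)=0$ and $N(F_n)\subseteq F_{n-1}$ for
$n>1$. Since $N$ is locally nilpotent, $\Psi\Phi$ is invertible.
\end{Proof}

The same computation shows that a chain truncated at some $E_m$ has a
stably free patched module. Over $k[X]$ all these finite stages are
therefore free.

To lift a direct sum modulo an ideal $I$, we arrange that the maps
$c_n$ vanish modulo $I$, so that the chain falls apart there. The map
$b_n$ will be split outside a hypersurface $g_n=0$ that does not meet
the closed set defined by $I$. Along this hypersurface the splitting is
supplied by $c_{n+1}$.

\begin{Th}\label{lifting}
Let $R\to A$ be an onto homomorphism of commutative rings, with kernel
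$I$. Let $(T_\alpha)_{\alpha\in\Lambda}$ be an infinite family of
nonzero finitely generated stably free $A$-modules. Then there is a
projective $R$-module $P$, generated by $|\Lambda|$ elements, such that
$P/IP\cong\bigoplus_{\alpha\in\Lambda}T_\alpha$.
\end{Th}

\begin{Proof}
Partitioning $\Lambda$ into countably infinite subsets, we may assume
that $\Lambda=\N$. Write $T_n\oplus A^{\ell_n}\cong A^{\ell_n+r_n}$
with $\ell_n,r_n\ge1$. We may also assume that $r_{n+1}\ge\ell_n$ for
all $n$. Indeed, once the first $n$ terms and $\ell_n$ have been fixed,
we take as the next term the direct sum of the following $\ell_n$
members of the family.

Set $F_n=R^{\ell_n}$ and $E_n=R^{\ell_n}\oplus R^{r_n}$. By lifting
matrices from $A$, we find $b_n\colon F_n\to E_n$ and
$\tilde a_n\colon E_n\to F_n$ such that $\tilde a_nb_n\equiv1$ modulo
$I$ and the cokernel of $b_n\otimes_RA$ is $T_n$. Define
$a_n\colon E_n\to F_n$ and $g_n\in R$ recursively by
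\[a_1=\tilde a_1,\qquad g_n=\det(a_nb_n),\qquad
a_{n+1}=g_n\tilde a_{n+1}+(1-g_n)\,(1\mid0),\]
where $(1\mid0)$ is the projection onto the first summand. By
induction, $a_n\equiv\tilde a_n$ and $g_n\equiv1$ modulo $I$. Thus
$a_{n+1}$ is patched from $\tilde a_{n+1}$ over $R/I$ and $(1\mid0)$
over $R/g_nR$.

Fix $n$ and write $a_{n+1}=(a'\mid a'')$, where $a'$ is a square matrix
of size $\ell_{n+1}$. Let $\iota\colon R^{\ell_n}\to R^{r_{n+1}}$ be
the inclusion of the first $\ell_n$ coordinates, and set
\[c_{n+1}=(1-g_n)\begin{pmatrix}-\adj(a')\,a''\,\iota\\
\det(a')\,\iota\end{pmatrix}\colon F_n\to E_{n+1}.\]
Then $c_{n+1}\equiv0$ modulo $I$. Also $a_{n+1}c_{n+1}=0$, because
$a'\adj(a')=\det(a')\cdot1$.

Let $\psi_n\colon E_{n+1}\to F_n$ be the projection onto the first
$\ell_n$ coordinates of $R^{r_{n+1}}$. As $a'\equiv1$ modulo $g_n$,
there is $h_n\in R$ such that
\[\psi_nc_{n+1}=(1-g_n)\det(a')\cdot1=(1-g_nh_n)\cdot1.\]
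Put $\varphi_n=h_n\,\adj(a_nb_n)\,a_n$. Then
$\varphi_nb_n=g_nh_n\cdot1$, so the first identity of
Lemma~\ref{patch} holds. The second one follows from
$a_{n+1}c_{n+1}=0$.

Therefore the patched module $P$ is countably generated and
projective. Modulo $I$ the map $\Phi$ is the direct sum of the maps
$b_n$, whence $P/IP\cong\bigoplus T_n$.
\end{Proof}

\section{Modules of large rank}\label{large}

It remains to see that nothing of this kind happens when the rank
exceeds the number of variables. A counting argument reduces this to a
general position argument of the type used in \cite{bass}.

\begin{Lemma}\label{many}
Let $k$ be a field, let $X$ be infinite, and let
$(P_\alpha)_{\alpha\in\Lambda}$ be a family of nonzero projective
$k[X]$-modules with $|\Lambda|>|X|$. Then the direct sum of some finite
subfamily has a unimodular element.
\end{Lemma}

\begin{Proof}
For each $\alpha$ choose a matrix $M_\alpha=(f_i(q_j))$ as in
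Lemma~\ref{domain}(ii). Since $X$ has only $|X|$ finite subsets, there
is a finite set $X_0\subseteq X$ such that infinitely many $M_\alpha$
have their entries in $S=k[X_0]$. We consider only these indices. As
$\det(1-M_\alpha)=0$, the entries of $M_\alpha$ generate the unit ideal
of $S$.

Let $J$ be a proper ideal of $S$, with minimal primes
$\mathfrak p_1,\dots,\mathfrak p_m$, and fix $\alpha$. For each $l$
choose an entry $f_{i(l)}(q_{j(l)})$ of $M_\alpha$ outside
$\mathfrak p_l$, and an element $u_l\in S\setminus\mathfrak p_l$ that
belongs to all the other $\mathfrak p_{l'}$. Put
$q=\sum u_lq_{j(l)}\in P_\alpha$ and
$f=\sum u_lf_{i(l)}\in P_\alpha^*$. Then $f(q)\in S$, and
\[f(q)\equiv u_l^2f_{i(l)}(q_{j(l)})\not\equiv0\pmod{\mathfrak p_l}
\qquad\mbox{for every }l.\]
Hence $J+f(q)S$ is either $S$ or an ideal whose quotient has smaller
Krull dimension than $S/J$.

Start with $J=0$ and repeat this step, each time with a new index.
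After $d\le|X_0|+1$ steps we have distinct indices
$\alpha_1,\dots,\alpha_d$, elements $q^{(i)}\in P_{\alpha_i}$ and maps
$f^{(i)}\in P_{\alpha_i}^*$ such that the $f^{(i)}(q^{(i)})$ generate
the unit ideal. So $q^{(1)}+\dots+q^{(d)}$ is unimodular.
\end{Proof}

\begin{Prop}\label{largefree}
Let $k$ be a field and let $X$ be infinite. Every projective
$k[X]$-module of rank $\lambda>|X|$ is free.
\end{Prop}

\begin{Proof}
By Theorem~\ref{known}(i), such a module is a direct sum
$P=\bigoplus_{\alpha\in\Lambda}P_\alpha$ of nonzero countably generated
modules. As $\lambda$ is uncountable, $|\Lambda|=\lambda$. Take a
maximal family of pairwise disjoint finite subsets of $\Lambda$ whose
partial sums have unimodular elements. By Lemma~\ref{many} it covers
all but at most $|X|$ indices, so it has $\lambda$ members.

Hence $F=k[X]^{(\lambda)}$ is a direct summand of $P$. Since
$F\oplus F\cong F$, we get $P\oplus F\cong P$. On the other hand $P$ is
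a direct summand of $F$, so $P\oplus F\cong F$ by the Eilenberg
swindle.
\end{Proof}

\begin{Proofmain}
Assume $(1)$, and let $\Lambda$ be a set of cardinality $\lambda$. The
algebra $A_\Lambda$ has $\lambda$ generators, so it is a quotient
$k[X]/I$. Theorem~\ref{lifting} gives a projective $k[X]$-module $P$,
with $\lambda$ generators, such that
$P/IP\cong\bigoplus_{\alpha\in\Lambda}T_\alpha$. This direct sum cannot
be generated by fewer than $\lambda$ elements, so $P$ has rank
$\lambda$ by Lemma~\ref{domain}(i). By Proposition~\ref{nounimodular},
$P$ has no unimodular element. By Theorem~\ref{known}(ii), it has no
nonzero finitely generated direct summand. This proves $(2)$.

Obviously $(2)$ implies $(3)$.

Assume $(3)$. Then $\lambda$ is infinite by Lemma~\ref{domain}(i) and
Theorem~\ref{known}(ii). Next, $X$ is infinite by
Theorem~\ref{known}(iii). Finally, $\lambda\le|X|$ by
Proposition~\ref{largefree}.
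\end{Proofmain}

\section{An explicit example and some consequences}\label{final}

A single presentation, with integer coefficients, gives a
counterexample over all coefficient rings.

\begin{Ex}\label{explicit}
Let $k$ be a nonzero ring and let
$R=k[x_n,y_n,z_n,u_n,v_n,w_n\mid n\in\N]$. Set $g_0=1$ and, for
$n\in\N$,
\[a_n=(1+g_{n-1}x_n,\ y_n,\ z_n),\qquad
b_n=(u_n,v_n,w_n)^t,\qquad g_n=a_nb_n,\]
\[c_n=(1-g_{n-1})\,(-y_n,\ 1+g_{n-1}x_n,\ 0)^t.\]
Regard $b_n$ and $c_n$ as elements of $E_n=R^3$. Then
\[P=\Big(\bigoplus_{n\in\N}E_n\Big)\Big/
\big\langle\,b_n-c_{n+1}\mid n\in\N\,\big\rangle\]
is a nonzero projective $R$-module with no nonzero finitely generated
direct summand.
\end{Ex}

\begin{Proof}
We have $a_nc_n=0$. With $h_n=1-(1-g_n)x_{n+1}$ we also have
\[h_ng_n+(1-g_n)(1+g_nx_{n+1})=1.\]
So Lemma~\ref{patch} applies with $F_n=R$, $\varphi_n=h_na_n$ and
$\psi_n=(0,1,0)$. Therefore $P$ is projective.

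Suppose first that $k$ is a field. Define $\rho\colon R\to A_\N$ by
\[(x_n,y_n,z_n)\mapsto(s_{n1}-1,s_{n2},s_{n3}),\qquad
(u_n,v_n,w_n)\mapsto(t_{n1},t_{n2},t_{n3}).\]
By induction, $\rho(a_n)=s_n$, $\rho(g_n)=1$ and $\rho(c_n)=0$. Thus
$P\otimes_RA_\N\cong\bigoplus T_n$. Hence $P$ is nonzero, and it has no
unimodular element by Proposition~\ref{nounimodular} (or by
Lemma~\ref{spheres}, if $k\subseteq\R$). Theorem~\ref{known}(ii) gives
the conclusion.

In general, the construction commutes with a change of $k$, so $P\ne0$.
A nonzero finitely generated summand of $P$ would have a nonzero fibre
at some prime of $R$. It would then remain nonzero after replacing $k$
by the residue field of the contraction of this prime, which we have
just excluded.
\end{Proof}

Over a noetherian ring, projective modules of infinite rank are locally
free by the theorem of Bass; see \cite{dJLS} for the use of this fact
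in algebraic geometry. The module above is not free on any nonempty
open set, nor on any finitely presented cover of one.

\begin{Prop}\label{notlocfree}
In Example~\ref{explicit}, let $k$ be a field, and let $B$ be a
finitely presented $R$-algebra containing $R$. Then $P\otimes_RB$ is
not free. In particular, $P_f$ is not free over $R_f$ for any
$0\ne f\in R$.
\end{Prop}

\begin{Proof}
Let $R_m$ be the subalgebra generated by the variables of index at most
$m$. For some $m\ge1$ we have $B=B_0\otimes_{R_m}R$, with $B_0$ a
finitely generated $R_m$-algebra. The element $g_m\in R_m$ is nonzero,
as $\rho(g_m)=1$, so it is not nilpotent in $B_0$. Hence there is a
$k$-algebra homomorphism $B_0\to\bar k$ sending $g_m$ to some
$\gamma\ne0$.

Let $A$ be the algebra $A_\N$ formed over $\bar k$. Extend the
homomorphism to $\sigma\colon B\to A$ by sending $x_{m+1}$ to
$\gamma^{-1}(s_{m+1,1}-1)$ and treating the other variables of index
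greater than $m$ as $\rho$ does. Then $\sigma(g_n)=1$ for $n\ge m+1$,
and $\sigma(c_n)=0$ for $n\ge m+2$. It follows that
\[P\otimes_RA\cong G\oplus\bigoplus_{n\ge m+2}T_n\]
with $G$ finitely generated.

If $P\otimes_RB$ were free, then $P\otimes_RA$ would be free of
infinite rank. One of its coordinate functions would vanish on $G$, and
so would map $\bigoplus_{n\ge m+2}T_n$ onto $A$. This contradicts
Proposition~\ref{nounimodular}.
\end{Proof}

Following \cite{HP}, let $V(R)$ and $V^*(R)$ be the monoids of
isomorphism classes of finitely generated and of countably generated
projective $R$-modules. If $R$ is a polynomial ring over a field in
finitely many variables, they are $\{0,1,2,\dots\}$ and
$\{0,1,2,\dots,\infty\}$. With infinitely many variables the first
monoid stays the same, while the second becomes very large.

\begin{Cor}\label{continuum}
Let $k$ be a field and let $R=k[x_1,x_2,\dots]$. There are
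$2^{\aleph_0}$ countably generated projective $R$-modules with no
nonzero finitely generated direct summand, none of which is isomorphic
to a direct summand of another.
\end{Cor}

\begin{Proof}
Write $A_\N=R/I$. For an infinite set $S\subseteq\N$,
Theorem~\ref{lifting} gives a countably generated projective module
$P_S$ with $P_S/IP_S\cong T_S=\bigoplus_{n\in S}T_n$. As in the proof
of Theorem~\ref{main}, $P_S$ has no nonzero finitely generated direct
summand.

Let $S'$ be another infinite set, and let $n\in S\setminus S'$. Extend
scalars along the endomorphism of $A_\N$ that sends $s_n$ to $e_1^t$
and $t_n$ to $e_1$, and fixes the other generators. This makes $T_n$
free and leaves $T_{S'}$ unchanged. So $T_S$ acquires a unimodular
element and $T_{S'}$ does not. Therefore $P_S$ is not isomorphic to a
direct summand of $P_{S'}$. Now let $S$ run over the sets that contain
exactly one element of each pair $\{2n-1,2n\}$.
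\end{Proof}

Finitely generated projective modules over the integral group ring of
a torsion-free abelian group are free \cite{swan}. This too does not
extend to big projective modules.

\begin{Cor}\label{groups}
Let $k$ be a subring of $\R$, and let $G$ be an abelian group of
infinite torsion-free rank. Then $kG$ has a nonzero countably generated
projective module with no unimodular element.
\end{Cor}

\begin{Proof}
We use the notation of Lemma~\ref{spheres}. Choose independent elements
$\gamma_{nj}\in G$ of infinite order, for $n\in\N$ and $j=1,2,3$. The
positive functions in $C$ form a divisible group under multiplication.
So the assignment $\gamma_{nj}\mapsto2+\xi_{nj}$ extends to $G$, and
then to a ring homomorphism $kG\to C$. Its image $A$ contains all the
$\xi_{nj}$, and $\xi_n^t\xi_n=1$. Hence the modules $A^3/A\xi_n$ are
stably free of rank $2$. By Theorem~\ref{lifting} their direct sum
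lifts to a projective $kG$-module. By Lemma~\ref{spheres} this module
has no unimodular element.
\end{Proof}

\begin{Rem}\label{limits}{\rm
Theorem~\ref{lifting} fails for finite families, since $T_1$ is not
free and so does not lift to a polynomial ring over $k$. It also fails
if $R$ is allowed to be noncommutative. Indeed, $A_\N$ is a quotient of
the free algebra $k\langle x_1,x_2,\dots\rangle$, over which every
projective module is free \cite{cohn}. Thus, with infinitely many
variables, the free associative algebra and the free commutative
algebra give opposite answers to Serre's problem.}
\end{Rem}

\renewcommand{\baselinestretch}{1}
\end{document}
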